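\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{them}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{Cor}[dfn]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{c_{1}^{\mathrm{ECH}}}
\newcommand{\ECH}{\mathrm{ECH}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\slk}{\mathrm{sl}}
\newcommand{\xis}{\xi_{\mathrm{std}}}

\begin{document}
\pagestyle{plain}

\title{Global surfaces of section in $L(p,p-1)$ and the first ECH spectrum: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shibata used embedded contact homology to find the binding of a disk-like global surface of section for convex Reeb flows on $L(p,p-1)$, and compared its period with the first ECH spectrum. His theorem assumes non-degeneracy and dynamical convexity, or else strict convexity and $p\in\{2,3,4,6\}$. We give a shorter proof, which applies to every dynamically convex contact form and every $p\geq2$. The binding is identified from the fundamental group of its complement and the ECH index. The spectrum is bounded from above by linear interpolation with an ellipsoid.
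\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Let $\lambda$ be a contact form on a closed three-manifold, with Reeb vector field $X_\lambda$ and Reeb flow $\phi^s$. An \emph{orbit} always means a periodic orbit $\gamma$ of $X_\lambda$. We write $A(\gamma)=\int_\gamma\lambda$ for its action and $\gamma^k$ for its $k$-fold cover. An orbit is \emph{simple} if it is embedded, and \emph{degenerate} if its linearized return map has the eigenvalue $1$. The form $\lambda$ is \emph{non-degenerate} if it has no degenerate orbit.

Throughout, $p\geq2$, and $Y=L(p,p-1)$ is the quotient of the unit sphere $S^3\subset\C^2$ by $(z_1,z_2)\mapsto(e^{2\pi i/p}z_1,e^{-2\pi i/p}z_2)$. Write $z_j=|z_j|e^{2\pi i\theta_j}$. For $a,b>0$ the contact form
\[
\lambda_{a,b}=a|z_1|^2d\theta_1+b|z_2|^2d\theta_2
\]
descends to $Y$, and $\xis=\mathrm{Ker}\,\lambda_{1,1}$ is the standard contact structure. Every contact form considered on $Y$ is, up to a diffeomorphism, a multiple of $\lambda_{1,1}$ by a positive function. This includes $\lambda_{a,b}$, which is the Liouville form of an ellipsoid.

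The vector field $(-\bar z_2,\bar z_1)$ descends to $Y$ and trivializes $\xis$. Since $H^1(Y;\Z)=0$, a global trivialization is unique up to homotopy. Let $\mu(\gamma)$ be the Conley--Zehnder index in this trivialization, with the lower semi-continuous convention of \cite{HWZ2} for degenerate orbits.

\begin{dfn}[\cite{HWZ2}]
The form $\lambda$ is dynamically convex if $\mu(\gamma)\geq3$ for every contractible orbit $\gamma$.
\end{dfn}

One calls $(Y,\lambda)$ \emph{strictly convex} if it is the quotient of an invariant strictly convex hypersurface around $0\in\C^2$ with its Liouville form. Strict convexity implies dynamical convexity \cite{HWZ2}.

Disjoint oriented loops in $Y$ have a linking number $\lk\in\frac1p\Z$.

\begin{dfn}[cf.\ \cite{BE,HrS}]
A $p$-disk for a knot $K\subset Y$ is an immersed closed disk whose interior is embedded in $Y\setminus K$ and whose boundary covers $K$ with degree $p$. If one exists, $K$ is called $p$-unknotted. The self-linking number of a transverse knot $K$ is $\slk(K)=\lk(K,K')$, where $K'$ is the push-off along the global trivialization.
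\end{dfn}

Let $\mathcal S_p$ be the set of simple orbits which are $p$-unknotted and have self-linking number $-\frac1p$.

\begin{dfn}
Let $B$ be a finite union of simple orbits. A global surface of section with binding $B$ is a continuous map from a compact connected surface to $Y$ with the following properties. The boundary covers $B$. The interior is smoothly embedded as a surface $\Sigma\subset Y\setminus B$ transverse to $X_\lambda$. Every trajectory in $Y\setminus B$ meets $\Sigma$ in forward and in backward time.
\end{dfn}

The interest of $\mathcal S_p$ comes from a theorem of Hryniewicz and Salom\~ao.

\begin{them}[{\cite[Corollary 1.8]{HrS}}]\label{thm:HrS}
If $\lambda$ is dynamically convex, then each $\gamma\in\mathcal S_p$ has a $p$-disk which is a global surface of section.
\end{them}

Orbits of this kind were found for all dynamically convex forms on $S^3$ by Hofer, Wysocki and Zehnder \cite{HWZ2}, on $L(2,1)$ in \cite{HrS}, and on $(L(p,1),\xis)$ by Schneider \cite{Sch}. On $S^3$, Hryniewicz, Hutchings and Ramos \cite{HrHuRa} proved that their least action equals the first ECH spectrum $\cE$. Shibata independently studied this relation on $L(p,p-1)$ in \cite{Sh1}, and on $L(3,1)$ in \cite{Sh2}.

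\subsection{Main results}
The theorem that we reprove is the following.

\begin{them}[{\cite[Theorem 1.13]{Sh1}}]\label{thm:Sh}
Suppose that $\lambda$ is non-degenerate and dynamically convex, or that $\lambda$ is strictly convex and $p\in\{2,3,4,6\}$. Then some $\gamma\in\mathcal S_p$ has $\mu(\gamma)=1$ and $A(\gamma)\leq\frac12\cE(Y,\lambda)$. If $p=2$, then
\begin{equation}\label{eq:p2}
\inf_{\gamma\in\mathcal S_2,\ \mu(\gamma)=1}A(\gamma)=\frac12\,\cE(Y,\lambda),
\end{equation}
and the infimum is attained.
\end{them}

Our argument does not distinguish between these cases, and it gives more.

\begin{them}\label{thm:main}
Let $p\geq2$, and let $\lambda$ be a dynamically convex contact form on $(L(p,p-1),\xis)$, possibly degenerate.
\begin{enumerate}
\item[(1)] There is $\gamma\in\mathcal S_p$ with $\mu(\gamma)=1$ and $2A(\gamma)\leq\cE(Y,\lambda)$.
\item[(2)] Every $\gamma\in\mathcal S_p$ satisfies $\cE(Y,\lambda)\leq pA(\gamma)$.
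\end{enumerate}
\end{them}

For $p=2$, the two parts together give \eqref{eq:p2}, and the orbit in (1) attains the infimum. So Theorem \ref{thm:main} contains Theorem \ref{thm:Sh}. It also removes the two restrictions discussed in \cite[Remark 1.14 (1), (2)]{Sh1}. Together with Theorem \ref{thm:HrS} it yields the following.

\begin{Cor}
Every dynamically convex Reeb flow on $(L(p,p-1),\xis)$ has a disk-like global surface of section of $d\lambda$-area at most $\frac p2\cE(Y,\lambda)$.
\end{Cor}

\subsection{Idea and outline of this paper}
The starting point is Shibata's. The $U$-map provides a holomorphic curve without negative ends. This curve is a plane or a cylinder, and it projects to a global surface of section by a criterion from \cite{CHP}. We reprove these facts in Lemmas \ref{lem:curves} and \ref{lem:gss}. The rest of the proof differs from \cite{Sh1} in three places.

\begin{itemize}
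\item To show that the ends of a cylinder lie in $\mathcal S_p$, \cite{Sh1} studies the moduli space inside a Banach manifold, builds a $p$-disk from a family of curves, and examines its asymptotics. We note instead that the complement of each end has cyclic fundamental group. The self-linking numbers then follow from the ECH index and Bennequin's inequality, which \cite{Sh1} also uses.
\item For a degenerate form, the danger is that simple orbits converge to a multiple cover. Comparing rotation numbers excludes this for the shorter end, whatever $p$ is.
\item For the upper bound on $\cE$, \cite{Sh1} shows that $(\gamma,2)$ is a non-trivial cycle, using the holomorphic curves in the proof of Theorem \ref{thm:HrS}. It then adapts a further argument of \cite{HrS} to reach degenerate forms. We use only the statement of Theorem \ref{thm:HrS}. In suitable coordinates, and after subtracting an exact form from $\lambda$, the segment from $\lambda$ to $\lambda_{a,b}$ is a symplectic cobordism.
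\end{itemize}

The idea that a disk-like section forces an embedding into a thin ellipsoid is due to Edtmair \cite{Ed}, who carried it out in $\R^4$ by means of Hamiltonians generating the return map. Our interpolation is closer to Giroux's comparison of contact forms adapted to one open book \cite{Gi}. Approximation by forms which are dynamically convex up to a given action is taken from \cite{HWZ2,HrHuRa}. No result of \cite{Sh1,Sh2,Ed,HrHuRa} is used in the proofs.

Section \ref{sec:pre} collects background. Section \ref{sec:curves} describes the curves counted by the $U$-map. Sections \ref{sec:lower} and \ref{sec:upper} prove the two parts of Theorem \ref{thm:main}. Section \ref{sec:book} constructs the coordinates used in Section \ref{sec:upper}.

\section{Preliminaries}\label{sec:pre}

\subsection{Conley--Zehnder index}
Let $\rho(\gamma)\in\R$ be the rotation number of the linearized flow along $\gamma$ in the global trivialization, counted in full turns. We use the following standard facts (see \cite{HWZ1,HWZ2}).
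\begin{itemize}
\item $\rho(\gamma^k)=k\rho(\gamma)$.
\item If $\gamma$ is non-degenerate, then $\mu(\gamma)=\lfloor\rho(\gamma)\rfloor+\lceil\rho(\gamma)\rceil$. If $\gamma$ is degenerate, then $\rho(\gamma)\in\Z$.
\item For $k\in\Z$, we have $\mu(\gamma)\geq2k+1$ if and only if $\rho(\gamma)>k$.
\item Under $C^\infty$-convergence of contact forms and orbits, $\rho$ is continuous and $\mu$ is lower semi-continuous.
\end{itemize}
As $\gamma^p$ is contractible, every orbit of a dynamically convex form satisfies
\begin{equation}\label{eq:rho}
\rho(\gamma)>\frac1p,\qquad\mu(\gamma)\geq1.
\end{equation}

\begin{lem}\label{lem:cover}
Let $\lambda_n\to\lambda$ in $C^\infty$. Suppose that simple orbits $\gamma_n$ of $\lambda_n$ converge to $\gamma^k$, where $\gamma$ is simple and $k\geq2$. Then $k\rho(\gamma)\in\Z$.
\end{lem}
\begin{proof}[\bf Proof of Lemma \ref{lem:cover}]
This is a classical observation. Let $P_n$ and $P$ be the return maps on a small disk transverse to $\gamma$. The orbit $\gamma_n$ gives two distinct fixed points $x_n,y_n$ of $P_n^k$, both tending to the center. Any limit point of $(x_n-y_n)/|x_n-y_n|$ is fixed by the differential of $P^k$ at the center. Hence $\gamma^k$ is degenerate.
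\end{proof}

\subsection{Rational unknots}

\begin{lem}\label{lem:knot}
Let $K\subset Y$ be a transverse knot with $\pi_1(Y\setminus K)$ cyclic. Then $K$ is $p$-unknotted, $p\,\lk(\cdot,K):\pi_1(Y\setminus K)\to\Z$ is an isomorphism, and $\slk(K)\leq-\frac1p$.
\end{lem}
\begin{proof}[\bf Proof of Lemma \ref{lem:knot}]
Let $E$ be the exterior of $K$. The homomorphism $\lk(\cdot,K)$ is non-zero, so $\pi_1(E)\cong\Z$. A sphere in $E$ bounds a ball in $Y$. This ball misses $K$, since otherwise $\Z/p$ would be a free factor of $\pi_1(E)$. Thus $E$ is irreducible. Its boundary torus is compressible by the loop theorem, so $E$ is a solid torus.

Killing the meridian of $K$ in $\pi_1(E)$ gives $\Z/p$. Therefore the boundary of a meridian disk of $E$ runs $p$ times along $K$, and extending the disk radially to $K$ gives a $p$-disk. The intersection number with this disk is an isomorphism $\pi_1(E)\to\Z$, and it equals $p\,\lk(\cdot,K)$.

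The exterior of the preimage $\widetilde K\subset S^3$ is a finite connected cover of $E$, hence a solid torus. So $\widetilde K$ is an unknot, and Bennequin's inequality \cite{Be} gives $p\,\slk(K)=\slk(\widetilde K)\leq-1$.
\end{proof}

If $\Sigma$ is a global surface of section with binding $B$, then $Y\setminus B$ is the mapping torus of the return map. Hence there is an exact sequence
\begin{equation}\label{eq:seq}
1\longrightarrow\pi_1(\Sigma)\longrightarrow\pi_1(Y\setminus B)\longrightarrow\Z\longrightarrow0,
\end{equation}
in which the map to $\Z$ is the intersection number with $\Sigma$.

\subsection{The properties of embedded contact homology}
We follow \cite{H2}, with coefficients in $\Z/2$ and in the homology class $0\in H_1(Y)$. Let $\lambda$ be non-degenerate, and let $J$ be a generic symplectization-admissible almost complex structure on $\R\times Y$.

An \emph{orbit set} is a finite set $\alpha=\{(\gamma_i,m_i)\}$ of distinct simple orbits with positive multiplicities, such that $\sum m_i[\gamma_i]=0$. Its action is $A(\alpha)=\sum m_iA(\gamma_i)$. It is an \emph{ECH generator} if $m_i=1$ for all hyperbolic $\gamma_i$. Its ECH index relative to $\emptyset$ is
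\begin{equation}\label{eq:I}
I(\alpha)=\sum_im_i^2\,\slk(\gamma_i)+\sum_{i\neq j}m_im_j\,\lk(\gamma_i,\gamma_j)+\sum_i\sum_{k=1}^{m_i}\mu(\gamma_i^k).
\end{equation}
This is the usual definition written in the global trivialization $\tau$ (compare \cite{CHHL}). Indeed, the relative Chern number vanishes. The term $Q_\tau$ counts the intersections of two surfaces in $[0,1]\times Y$ bounded by $\alpha$ and by its push-off, so it is their linking number.

\subsubsection{$J$-holomorphic curves}
Let $\mathcal M^J(\alpha,\beta)$ be the set of $J$-holomorphic currents with positive ends at $\alpha$ and negative ends at $\beta$. If it is non-empty, then $A(\alpha)\geq A(\beta)$. A connected curve $u$ of genus $g$, with positive ends at orbits $x_1,\dots,x_r$ and no negative ends, has Fredholm index
\begin{equation}\label{eq:ind}
\mathrm{ind}(u)=2g-2+\sum_{i=1}^r(\mu(x_i)+1).
\end{equation}

\begin{prp}[{\cite[Proposition 3.7 and \S3.9]{H2}}]\label{prp:low}
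Let $u\in\mathcal M^J(\alpha,\beta)$.
\begin{enumerate}
\item[(1)] $I(\alpha)\geq I(\beta)$, and equality holds only if $u$ consists of trivial cylinders with multiplicities.
\item[(2)] Let $\beta=\emptyset$. Suppose that $I(\alpha)=1$, or that $I(\alpha)=2$ and $\alpha$ is an ECH generator. Then $u$ is an embedded curve and $\mathrm{ind}(u)=I(\alpha)$.
\item[(3)] In the situation of (2), let $(\gamma,m)\in\alpha$. Let $\Lambda$ be the upper boundary of the convex hull of the points $(k,\lfloor k\rho(\gamma)\rfloor)$, $0\leq k\leq m$. The multiplicities of the ends of $u$ at $\gamma$ are the horizontal distances between consecutive lattice points of $\Lambda$.
\end{enumerate}
\end{prp}

\begin{prp}[{\cite[Propositions 3.2 and 3.3]{CHP}}]\label{prp:CHP}
Let $u$ be a connected $J$-holomorphic curve of genus $0$ and Fredholm index $2$ without negative ends. Let $\mathcal M_u$ be its component in the moduli space of curves. Assume that
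\begin{enumerate}
\item[(i)] the ends are at covers $\gamma_i^{m_i}$ of distinct simple orbits, with $\mu(\gamma_i^{m_i})$ odd and $\gcd(m_i,\lfloor m_i\rho(\gamma_i)\rfloor)=1$;
\item[(ii)] every curve in $\mathcal M_u$ is embedded;
\item[(iii)] $\mathcal M_u/\R$ is compact.
\end{enumerate}
Then the projection to $Y$ embeds $u$ as a global surface of section with binding $\bigcup\gamma_i$.
\end{prp}

\subsubsection{$U$-map and ECH spectrum}
The ECH generators span a chain complex. Its differential $\partial$ counts currents with $I(\alpha)-I(\beta)=1$ modulo translation. The chain map $U$ counts currents with $I(\alpha)-I(\beta)=2$ through a generic point. The generators of action less than $L$ span a subcomplex with homology $\ECH^L(\lambda)$, and $\ECH(\lambda)$ is the direct limit of these groups.

The \emph{first ECH spectrum} $\cE(Y,\lambda)$ is the infimum of all $L$ for which some $\sigma\in\ECH^L(\lambda)$ satisfies $U\sigma=[\emptyset]$ in $\ECH(\lambda)$. It extends to degenerate forms so that $f\mapsto\cE(Y,f\lambda)$ is $C^0$-continuous \cite{H1}.

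A \emph{weakly exact cobordism} from $(Y_+,\lambda_+)$ to $(Y_-,\lambda_-)$ is a compact symplectic four-manifold $(W,\omega)$ such that $\partial W=Y_+-Y_-$, the form $\omega$ is exact, and $\omega|_{Y_\pm}=d\lambda_\pm$. We only need $W=[0,1]\times Y$.

\begin{prp}[{\cite[Theorem 2.3]{H1}, \cite[Theorem 1.9 and \S1.5]{H2}}]\label{prp:cob}
If $\lambda_\pm$ are non-degenerate, such a cobordism induces maps $\ECH^L(\lambda_+)\to\ECH^L(\lambda_-)$. They preserve $[\emptyset]$, and they commute with $U$ and with the maps increasing $L$. With or without non-degeneracy, $\cE(Y,\lambda_-)\leq\cE(Y,\lambda_+)$.
\end{prp}

\subsubsection{ECH of the ellipsoid quotients}
Let $e_1=\{z_2=0\}$ and $e_2=\{z_1=0\}$ in $Y$. On $Y\setminus e_2$ we have positively oriented coordinates
\begin{equation}\label{eq:coord}
t=p\theta_1\in\R/\Z,\qquad w=z_2e^{2\pi i\theta_1}=|w|e^{2\pi i\vartheta}.
\end{equation}
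In them $e_1=\{w=0\}$, and the global trivialization is constant along $e_1$. The map $p\theta_2:Y\setminus e_1\to\R/\Z$ is a fibration by disks. It represents the class $p\,\lk(\cdot,e_1)$, and
\begin{equation}\label{eq:model}
p\theta_2=p\vartheta-t.
\end{equation}
In particular $\slk(e_1)=-\frac1p$.

\begin{lem}\label{lem:ell}
If $b>(p-1)a$ and $a/b$ is irrational, then $\cE(Y,\lambda_{a,b})\leq a$.
\end{lem}
\begin{proof}[\bf Proof of Lemma \ref{lem:ell}]
The Reeb vector field is $a^{-1}\partial_{\theta_1}+b^{-1}\partial_{\theta_2}$. Its only simple orbits are $e_1$ and $e_2$, and both are elliptic. So all ECH indices are even and $\partial=0$. We have $A(e_1)=a/p$ and $\rho(e_1)=(1+a/b)/p$. Thus $\mu(e_1^k)=1$ for $0<k<p$, and $\mu(e_1^p)=3$. By \eqref{eq:I}, the generator $\alpha=\{(e_1,p)\}$ has index $-p+(p-1)+3=2$.

By Taubes' isomorphism \cite{T} and the computation of monopole Floer homology under positive scalar curvature \cite{KM}, the ECH of a lens space has a homogeneous basis $\sigma_0,\sigma_1,\dots$ with $U\sigma_{k+1}=\sigma_k$. The non-zero classes $[\emptyset]$ and $[\alpha]$ differ in degree by $2$, so $U[\alpha]=[\emptyset]$. Finally, $A(\alpha)=a$.
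\end{proof}

Any contact form for $\xis$ lies below a large ellipsoid in the symplectization. So $\cE(Y,\lambda)$ is always finite.

\section{$J$-holomorphic curves without negative ends}\label{sec:curves}

In this section $\lambda$ is non-degenerate, $J$ is generic, and for some $L>0$ the following holds.
\begin{itemize}
\item[$(*_L)$] Every orbit of action less than $L$ has $\mu\geq1$, and has $\mu\geq3$ if it is contractible.
\end{itemize}

\begin{lem}\label{lem:curves}
Let $\alpha\neq\emptyset$ be an orbit set with $A(\alpha)<L$, and let $u\in\mathcal M^J(\alpha,\emptyset)$. Then $I(\alpha)\geq2$. If $I(\alpha)=2$ and $\alpha$ is an ECH generator, then $u$ is embedded and one of the following holds.
\begin{enumerate}
\item[(a)] $u$ is a plane, $\alpha=\{(\gamma,m)\}$, $\mu(\gamma^m)=3$, and $\mu(\gamma^k)=1$ for $0<k<m$.
\item[(b)] $u$ is a cylinder, $\alpha=\{(\gamma,1),(\delta,1)\}$ with $\gamma\neq\delta$, and $\mu(\gamma)=\mu(\delta)=1$.
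\end{enumerate}
\end{lem}
\begin{proof}[\bf Proof of Lemma \ref{lem:curves}]
If a component of $u$ has only one end, then that end is null-homologous, hence contractible. So \eqref{eq:ind} and $(*_L)$ show that every component has Fredholm index at least $2$. Equality holds only for a plane whose end has $\mu=3$, and for a cylinder whose two ends have $\mu=1$. By Proposition \ref{prp:low} (1) and (2), $I(\alpha)\geq2$. If $\alpha$ is an ECH generator of index $2$, it also follows that $u$ is a single embedded plane or cylinder of this kind.

For a plane with its end at $\gamma^m$, the path $\Lambda$ of Proposition \ref{prp:low} (3) is the segment from $(0,0)$ to $(m,1)$. Hence $0<k\rho(\gamma)<1$ for $0<k<m$. This is (a).

For a cylinder, let $(\gamma,m)\in\alpha$. The first step of $\Lambda$ ends at $(q,\lfloor q\rho(\gamma)\rfloor)$, where $\gamma^q$ is an end of $u$. Since $\mu(\gamma^q)=1$, this step is horizontal. As $\Lambda$ is concave and $\rho(\gamma)>0$, all of $\Lambda$ is horizontal. Therefore the ends at $\gamma$ are simple and $\mu(\gamma^m)=1$. If both ends were at $\gamma$, then $\gamma^2$ would be contractible with $\mu(\gamma^2)=1$, contrary to $(*_L)$. This gives (b).
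\end{proof}

For the rest of the section, let $\alpha$ be an ECH generator with $I(\alpha)=2$ and $A(\alpha)<L$, and let $u\in\mathcal M^J(\alpha,\emptyset)$.

\begin{lem}\label{lem:gss}
The projection to $Y$ embeds $u$ as a global surface of section $\Sigma$.
\end{lem}
\begin{proof}[\bf Proof of Lemma \ref{lem:gss}]
Conditions (i) and (ii) of Proposition \ref{prp:CHP} follow from Lemma \ref{lem:curves}. To check (iii), take a sequence in $\mathcal M_u/\R$. By \cite{BEHWZ}, a subsequence converges to a stable holomorphic building. Its lowest level $v$ lies in $\mathcal M^J(\beta,\emptyset)$ for some $\beta\neq\emptyset$ with $A(\beta)\leq A(\alpha)$. Lemma \ref{lem:curves} gives $I(\beta)\geq2=I(\alpha)$. By Proposition \ref{prp:low} (1), all higher levels cover trivial cylinders, and $\beta=\alpha$.

By Lemma \ref{lem:curves} again, $v$ is as a current an embedded curve with the same Euler characteristic as $u$. A node, or a branch point in a higher level, would make the Euler characteristic of the glued building smaller than that of $u$. So there are none, and by stability the building consists of $v$ alone.
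\end{proof}

\begin{prp}\label{prp:ends}
In case (a), $m=p$, $\gamma\in\mathcal S_p$ and $\mu(\gamma)=1$. In case (b), $\gamma,\delta\in\mathcal S_p$ and $\lk(\gamma,\delta)=\frac1p$.
\end{prp}
\begin{proof}[\bf Proof of Proposition \ref{prp:ends}]
(a) The intersection number with $\Sigma$ is $m\,\lk(\cdot,\gamma)$, and by \eqref{eq:seq} it is an isomorphism $\pi_1(Y\setminus\gamma)\to\Z$. Lemma \ref{lem:knot} shows that $\gamma$ is $p$-unknotted and $m=p$. In particular $m\geq2$, so $\mu(\gamma)=1$. Formula \eqref{eq:I} reads
\[
2=p^2\,\slk(\gamma)+(p-1)+3,
\]
which gives $\slk(\gamma)=-\frac1p$.

(b) A meridian of $\delta$ has intersection number $1$ with $\Sigma$. By \eqref{eq:seq}, this meridian and the core circle of the annulus $\Sigma$ generate $\pi_1(Y\setminus(\gamma\cup\delta))$. In $Y\setminus\gamma$ the meridian is trivial and the core circle is homotopic to $\delta$. So $\pi_1(Y\setminus\gamma)$ is cyclic and generated by $\delta$. The same holds with $\gamma$ and $\delta$ exchanged. By Lemma \ref{lem:knot}, both orbits are $p$-unknotted, and
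\[
\lk(\gamma,\delta)=\pm\tfrac1p,\qquad\slk(\gamma)\leq-\tfrac1p,\qquad\slk(\delta)\leq-\tfrac1p.
\]
On the other hand, \eqref{eq:I} gives $\slk(\gamma)+\slk(\delta)+2\,\lk(\gamma,\delta)=0$. Hence the sign is positive and both inequalities are equalities.
\end{proof}

\section{Proof of Theorem \ref{thm:main} (1)}\label{sec:lower}

Let $\lambda$ be dynamically convex, and put $c=\cE(Y,\lambda)$.

\begin{lem}\label{lem:approx}
Let $\varepsilon>0$. There are $L>c+\varepsilon$ and non-degenerate forms $\lambda'=f'\lambda$, arbitrarily $C^\infty$-close to $\lambda$, with the following properties. The form $\lambda'$ satisfies $(*_L)$, and for generic $J$ it has an ECH generator $\alpha$ with
\[
I(\alpha)=2,\qquad A(\alpha)<c+\varepsilon,\qquad\mathcal M^J(\alpha,\emptyset)\neq\emptyset.
\]
\end{lem}
\begin{proof}[\bf Proof of Lemma \ref{lem:approx}]
The point is to fix $L$ before $\lambda'$. Choose a non-degenerate $f\lambda$ with $f>1$ and $\cE(Y,f\lambda)<c+\varepsilon$. Some $\sigma\in\ECH^{c+\varepsilon}(f\lambda)$ satisfies $U\sigma=[\emptyset]$ in $\ECH(f\lambda)$, and therefore in $\ECH^L(f\lambda)$ for some $L>c+\varepsilon$.

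By \eqref{eq:rho}, the Arzel\`a--Ascoli theorem and the lower semi-continuity of $\mu$, every form sufficiently $C^\infty$-close to $\lambda$ satisfies $(*_L)$. Let $\lambda'=f'\lambda$ be such a form, non-degenerate and with $f'<f$. Apply Proposition \ref{prp:cob} to the region between $f'\lambda$ and $f\lambda$ in the symplectization. In the complex of $\lambda'$ we obtain a cycle $x$ of action less than $c+\varepsilon$ and a chain $y$ of action less than $L$ with
\[
Ux=\emptyset+\partial y.
\]
By Lemma \ref{lem:curves}, the generator $\emptyset$ does not occur in $\partial y$. So it occurs in $U\alpha$ for some generator $\alpha$ appearing in $x$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main} (1)]
Lemma \ref{lem:approx} with $\varepsilon=1/n$ gives forms $\lambda_n\to\lambda$ and generators $\alpha_n$ with $A(\alpha_n)<c+1/n$, to which Section \ref{sec:curves} applies. After passing to a subsequence, either $\alpha_n=\{(\gamma_n,p)\}$ for all $n$, or $\alpha_n=\{(\gamma_n,1),(\delta_n,1)\}$ with $A(\gamma_n)\leq A(\delta_n)$ for all $n$. In both cases
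\[
\gamma_n\in\mathcal S_p,\qquad\mu(\gamma_n)=1,\qquad2A(\gamma_n)<c+1/n.
\]
By the Arzel\`a--Ascoli theorem we may assume that $\gamma_n\to\gamma^k$, and in the second case also that $\delta_n\to\delta^l$. Here $\gamma$ and $\delta$ are simple orbits of $\lambda$. We claim that $k=1$.

\emph{Case 1: $\alpha_n=\{(\gamma_n,p)\}$.} From $\mu(\gamma_n^p)=3$ we get $p\rho(\gamma_n)<2$, so $kp\rho(\gamma)\leq2$. Now \eqref{eq:rho} gives $k=1$.

\emph{Case 2: $\alpha_n$ has two orbits and $\gamma\neq\delta$.} For large $n$,
\[
\tfrac1p=\lk(\gamma_n,\delta_n)=kl\,\lk(\gamma,\delta)\in\tfrac{kl}p\Z,
\]
so $k=1$.

\emph{Case 3: $\alpha_n$ has two orbits and $\gamma=\delta$.} Here $k\leq l$. Suppose that $k\geq2$. By Lemma \ref{lem:cover} and \eqref{eq:rho}, $k\rho(\gamma)$ and $l\rho(\gamma)$ are positive integers. They are the limits of $\rho(\gamma_n)<1$ and $\rho(\delta_n)<1$, so both equal $1$. Thus $k=l$, and $[\gamma_n]=[\delta_n]$ in $H_1(Y)$ for large $n$. Since $[\gamma_n]+[\delta_n]=0$, we get $2[\gamma_n]=0$. Hence $2\,\lk(\gamma_n,\delta_n)=2/p$ is an integer, that is, $p=2$. But then $\rho(\gamma)=1/k\leq1/p$, which contradicts \eqref{eq:rho}.

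So $\gamma_n$ converges in $C^\infty$ to the simple orbit $\gamma$, and is transversely isotopic to it for large $n$. Therefore $\gamma\in\mathcal S_p$ and $2A(\gamma)\leq c$. Lower semi-continuity gives $\mu(\gamma)\leq1$, and \eqref{eq:rho} gives $\mu(\gamma)=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} (2)}\label{sec:upper}

Let $\lambda$ be dynamically convex, let $\gamma\in\mathcal S_p$, and write $X=X_\lambda$. The next proposition puts the section given by Theorem \ref{thm:HrS} in standard form. It is proved in Section \ref{sec:book}.

\begin{prp}\label{prp:book}
After pushing $\lambda$ forward by an orientation-preserving diffeomorphism of $Y$, we have $\gamma=e_1$ as oriented knots, and $d\theta_2(X)>0$ on $Y\setminus e_1$.
\end{prp}

\begin{proof}[\bf Proof of Theorem \ref{thm:main} (2)]
We may assume that $\lambda$ is as in Proposition \ref{prp:book}. Put $T=pA(\gamma)$ and fix $a>T$. Let $\psi^s$ be the $1$-periodic flow of $\partial_{\theta_1}$, and define smooth functions on $Y$ by
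\[
F=\int_0^1\lambda(\partial_{\theta_1})\circ\psi^s\,ds,\qquad
f=\int_0^1s\,\lambda(\partial_{\theta_1})\circ\psi^s\,ds.
\]
Integration by parts shows that $\eta=\lambda-df$ satisfies $\eta(\partial_{\theta_1})=F$.

On $e_1$ we have $F=T$, and we claim that $F\leq T$ everywhere. Lift to $S^3$ and consider a disk $\{\theta_2=\mathrm{const}\}$, oriented by the coordinate $z_1$. The form $d\lambda$ does not vanish on its interior, because $X$ is transverse to it. The integral of $d\lambda$ over the disk is $T>0$, so $d\lambda$ is positive there. By Stokes' theorem, $F(x)$ is the $d\lambda$-area of the subdisk bounded by the $\psi$-orbit of $x$. This proves the claim.

Let $\nu=\lambda_{a,b}-\eta$, and let $X_{a,b}=a^{-1}\partial_{\theta_1}+b^{-1}\partial_{\theta_2}$ be the Reeb vector field of $\lambda_{a,b}$. Then
\begin{align*}
\nu(X_{a,b})&=1-\frac Fa-\frac{\eta(\partial_{\theta_2})}b,\\
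\nu(X)&=\bigl(a|z_1|^2d\theta_1-\eta\bigr)(X)+b\,|z_2|^2d\theta_2(X).
\end{align*}
The first function is positive for large $b$, since $F\leq T<a$. In the second, the first term does not depend on $b$. It is positive along $e_1$, where $X$ is a positive multiple of $\partial_{\theta_1}$ and $a-F>0$. The coefficient of $b$ is non-negative, and is positive away from $e_1$. By compactness, $\nu(X)>0$ for large $b$ as well. Fix such a $b$ with $b>(p-1)a$ and $a/b$ irrational.

On $[0,1]\times Y$, with first coordinate $s$, let $\omega=d(\eta+s\nu)$. Then
\[
\omega\wedge\omega=2\,ds\wedge\Bigl((1-s)\,\nu(X)\,\lambda\wedge d\lambda+s\,\nu(X_{a,b})\,\lambda_{a,b}\wedge d\lambda_{a,b}\Bigr)>0.
\]
The form $\omega$ restricts to $d\lambda$ at $s=0$ and to $d\lambda_{a,b}$ at $s=1$. So it defines a weakly exact cobordism from $\lambda_{a,b}$ to $\lambda$. Proposition \ref{prp:cob} and Lemma \ref{lem:ell} give $\cE(Y,\lambda)\leq a$. Now let $a$ decrease to $T$.
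\end{proof}

\section{Construction of the standard coordinates}\label{sec:book}

Here we prove Proposition \ref{prp:book}. We construct a circle-valued function which increases along the flow and has the form \eqref{eq:model} near $\gamma$. The method is the averaging argument of Schwartzman \cite{Schw} and Fried \cite{Fr}. For a related way of improving a section near its binding, see \cite{AS}.

By Theorem \ref{thm:HrS}, $\gamma$ has a $p$-disk $\Sigma$ which is a global surface of section. Orient it so that its boundary is $\gamma^p$. Since $\int_\Sigma d\lambda>0$, the flow crosses $\Sigma$ positively. By \eqref{eq:seq}, the intersection number with $\Sigma$ is an isomorphism
\[
\ell=p\,\lk(\cdot,\gamma):\pi_1(Y\setminus\gamma)\longrightarrow\Z.
\]

\begin{proof}[\bf Proof of Proposition \ref{prp:book}]
\emph{Step 1: coordinates near $\gamma$.} Let $\rho=\rho(\gamma)$, and parametrize $\gamma$ by $t\in\R/\Z$, proportionally to time. By Floquet theory, in a trivialization homotopic to the global one the linearized flow is $e^{2\pi i\rho t}e^{tM}$. Here $M=0$ if the return map is conjugate to a rotation. Otherwise $2\rho\in\Z$, and $M$ is traceless with real eigenvalues.

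We are free to conjugate $M$ in $SL(2,\R)$. So we may take $M=\left(\begin{smallmatrix}0&r_1\\r_2&0\end{smallmatrix}\right)$ with $r_1r_2\geq0$. The angular velocity of $e^{tM}$ at the angle $\varphi$ is $r_2\cos^2\varphi-r_1\sin^2\varphi$. At most one of the coefficients $r_2,-r_1$ is negative, and a diagonal conjugation makes that one as close to $0$ as we like. Since $\rho>1/p$, we can arrange that the linearized flow turns every vector at a rate of more than $1/p$ full turns per unit of $t$.

Take positively oriented tubular coordinates $(t,w)$, with $w=|w|e^{2\pi i\vartheta}$, which induce this trivialization. Put $\Theta=p\vartheta-t$. The functions $X\Theta$ and $X\log|w|$ differ by $O(|w|)$ from their values for the linearized flow. So there are a tube $V$ around $\gamma$ and $\kappa>0$ such that, on $V\setminus\gamma$, both functions are bounded and $X\Theta\geq\kappa$.

The class $\ell$ takes the value $p$ on the meridian and the value $p\,\slk(\gamma)=-1$ on a circle $\{w=\mathrm{const}\}$. The same is true of $d\Theta$. After shrinking $V$, we can therefore extend $\Theta$ to a smooth map $Y\setminus\gamma\to\R/\Z$ representing $\ell$.

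\emph{Step 2: growth along trajectories.} The function $h=X\Theta$ is bounded on $Y\setminus\gamma$. Put
\[
H_s(x)=\int_0^sh(\phi^r(x))\,dr.
\]
For each $x\notin\gamma$ we have $\sup_{s>0}H_s(x)=\infty$. This is clear if the trajectory of $x$ eventually stays in $V$. Otherwise $\phi^{s_j}(x)$ converges to a point $y\notin\gamma$ for some $s_j\to\infty$, and by shifting the times we may assume $y\notin\Sigma$. Close up the trajectory segments by short arcs to $y$, followed by a fixed path to $x$. Evaluating $\ell$ on these loops shows that $H_{s_j}(x)$ differs by a bounded amount from the number of crossings with $\Sigma$ up to time $s_j$. This number tends to infinity.

Thus each $x$ has a time $s(x)>0$ with $H_{s(x)}(x)>1$. These times can be bounded by one constant $s_0$: the time $2/\kappa$ works on a punctured neighborhood of $\gamma$, and the rest of $Y\setminus\gamma$ is compact. Concatenating such time intervals gives
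\[
H_s\geq s/s_0-1-s_0\sup|h|.
\]
Hence there is $S>0$ with $H_S\geq1$ on all of $Y\setminus\gamma$.

\emph{Step 3: averaging.} The function $g=\frac1S\int_0^SH_s\,ds$ is smooth and bounded on $Y\setminus\gamma$. Since $XH_s=h\circ\phi^s-h$, we have $h+Xg=H_S/S\geq1/S$.

Let $\chi:Y\to[0,1]$ vanish near $\gamma$ and equal $1$ outside $V$. As $X\log|w|$ is bounded, we can make $|g\,X\chi|<\min(\kappa,1/S)$ by taking $\chi$ to be a slowly varying function of $\log|w|$. Then $\Theta'=\Theta+\chi g$ satisfies
\[
X\Theta'=(1-\chi)h+\chi\,H_S/S+g\,X\chi>0.
\]
It still represents $\ell$, and it equals $p\vartheta-t$ near $\gamma$.

\emph{Step 4: straightening.} Let $N$ be a thin closed tube around $\gamma$, and let $E$ be its exterior. The map $\Theta'$ is a submersion on $E$ and on $\partial E$, so it makes $E$ a fiber bundle over $\R/\Z$. It induces the isomorphism $\ell$ on fundamental groups. Hence its fibers are connected and simply connected, that is, disks.

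The coordinates $(t,w)$ and \eqref{eq:coord} identify $N$ with a tube $N_0$ around $e_1$. By \eqref{eq:model}, they identify $\Theta'$ with $p\theta_2$. The exterior $E_0$ of $N_0$ is also a disk bundle, with projection $p\theta_2$. An oriented disk bundle over the circle is trivial \cite{Sm}, and every loop in $\mathrm{Diff}^+(S^1)$ is homotopic to a loop of rotations. So the identification of $N$ with $N_0$ extends over $E$ as a bundle isomorphism onto $E_0$. The resulting diffeomorphism of $Y$ preserves orientation, takes $\gamma$ to $e_1$, and takes $\Theta'$ to $p\theta_2$. This proves the proposition.
\end{proof}

\end{document}
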